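\documentclass[11pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{notation}[thm]{Notation}
\numberwithin{equation}{section}

\newcommand{\Fk}{\mathrm{FS}_k}
\newcommand{\Fix}{\operatorname{Fix}}
\newcommand{\nsimeq}{\not\simeq}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Coxeter groups acting on systolic complexes]{Fixed points of Coxeter groups and their rotation subgroups in systolic complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every $k\geq 6$ we determine the finitely generated Coxeter groups all of whose actions on $k$-systolic complexes have an invariant clique, and we prove that their rotation subgroups have the same property. As an application we show that, up to isomorphism, exactly five finitely generated discrete groups of isometries of the hyperbolic plane are not systolic.
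\end{abstract}

\maketitle

\section{Introduction}

Systolic complexes, due to Januszkiewicz and \'Swi\k{a}tkowski \cite{JS} and to Haglund \cite{Hag}, are simply connected simplicial complexes that satisfy a local condition modelled on nonpositive curvature. Their $1$-skeleta are the bridged graphs \cite{Che}. A group acting geometrically on such a complex is called \emph{systolic}.

The filling invariants of \cite{JSfill} obstruct systolicity for many groups of dimension at least three. In dimension two the obstructions are finer. Przytycki and Schwer \cite{PS} proved that the triangle reflection groups other than $(2,4,4)$, $(2,4,5)$ and $(2,5,5)$ are systolic, and that $(2,4,4)$ is not. Wilks \cite{Wilks} showed that $(2,4,5)$ is not systolic. Independently, Karrer, Schwer and Struyve \cite{KSS} settled both hyperbolic cases by proving a fixed point theorem for actions of $(2,4,5)$ and $(2,5,5)$ on systolic complexes.

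Their proof is built on the three reflections. It does not tell which subgroups of these two groups are systolic, nor which other Coxeter groups satisfy a fixed point theorem.

\subsection{Main results and key ideas}

We answer both questions. For a Coxeter system $(W,S)$ we write $m_{st}$ for the exponents, $W_J$ for the special subgroup generated by $J\subseteq S$, and $W^+$ for the \emph{rotation subgroup}, which consists of the elements of even length. Throughout, $S$ is finite and actions are simplicial.

\begin{thm}\label{thm:plane}
A finitely generated discrete group of isometries of the hyperbolic plane fails to be systolic if and only if it is isomorphic to a subgroup of index at most $4$ in the triangle group $(2,4,5)$.
\end{thm}

There are five such groups. Two of them are the reflection groups of \cite{KSS}. The others are the Fuchsian groups $(2,4,5)^+$ and $(2,5,5)^+$ and the group with orbifold symbol $5{*}2$.

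The nonsystolicity in Theorem~\ref{thm:plane} comes from a general fixed point theorem. A simplicial complex is \emph{$k$-large} if it is flag and each cycle of length at least $4$ and less than $k$ has a diagonal. It is \emph{$k$-systolic} if it is connected and simply connected and its vertex links are $k$-large. Systolic means $6$-systolic. We assume neither local finiteness nor finite dimension. A \emph{clique} is a nonempty, possibly infinite, set of pairwise adjacent vertices.

We say that a group has \emph{property $\Fk$} if each of its actions on a $k$-systolic complex has an invariant clique. In a finite-dimensional or locally finite complex this amounts to an invariant simplex, and so to a global fixed point. In general infinite cliques must be allowed, since any group acts on the full simplicial complex spanned by its elements.

Call a triple of integers $2\leq l\leq m\leq n$ \emph{$k$-small} if
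\[
\text{(I)}\quad l=2 \text{ and } n<k, \qquad\text{or}\qquad \text{(II)}\quad l\geq 3 \text{ and } 2n<k .
\]

\begin{thm}[Fixed point theorem]\label{thm:fix}
For a Coxeter system $(W,S)$ and an integer $k\geq 6$ the following are equivalent.
\begin{enumerate}
\item All exponents are finite, and the type of each special subgroup of rank $3$ is $k$-small or of the form $(2,2,n)$.
\item $W^+$ has property $\Fk$.
\item $W$ has property $\Fk$.
\item Every action of $W$ on a $k$-systolic complex has bounded orbits.
\end{enumerate}
For $k=6$ they are also equivalent to:
\begin{enumerate}
\item[(5)] Every action of $W$ on a finite-dimensional systolic complex has a global fixed point.
\end{enumerate}
\end{thm}

For $k=6$ the types allowed in (1) are the finite ones together with $(2,4,4)$, $(2,4,5)$ and $(2,5,5)$. The theorem thus applies, in any rank, to every Coxeter diagram that has no triangle and no label above $5$. The fixed point theorem of \cite{KSS} is statement (3) for $k=6$ and two groups of rank $3$. One may compare this with a theorem of Barnhill \cite{Bar}: $W$ has a fixed point in each action on a CAT(0) $2$-complex with finitely many shapes if and only if its special subgroups of rank at most $3$ are finite.

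We also obtain the best possible $k$ for each triangle group.

\begin{cor}\label{cor:triangle}
Let $W$ be an infinite triangle group with finite exponents $l\leq m\leq n$, and let $k\geq 6$. Each of $W$ and $W^+$ acts geometrically on a $k$-systolic complex if and only if $k\leq n$ in case $l=2$, and $k\leq 2n$ in case $l\geq 3$.
\end{cor}

For $k\geq 7$ some of the complexes used to prove (4)$\Rightarrow$(1) have infinite dimension, and we do not know whether this can be avoided. We also note that Theorem~\ref{thm:fix} concerns fixed points and does not list all systolic Coxeter groups.

\subsection{Strategy of proof}

From \cite{KSS} we take the plan of studying minimal surfaces between invariance sets by means of the Gauss--Bonnet formula. We attach an invariance set to a whole subgroup: it consists of the vertices whose orbits are cliques. Two devices keep the case analysis short. We enlarge the complex so that every clique is represented by a vertex. We also apply fixed point theorems for smaller groups in universal covers of full subcomplexes, which turns them into local statements.

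In rank $3$ the rotation group has no mirrors along which a triangle could run. We minimize instead over triangulations of its quotient orbifold, a sphere with three cone points. Unless two invariance sets meet, the cone points use at least $3+2+2$ units of angle, while only $6$ are available. In higher rank we argue by induction, using a minimal triangle in which the vertices not fixed by the group of their side carry a weight.

\subsection*{Organization of the paper}

Section~\ref{sec:prelim} collects the tools and Section~\ref{sec:inv} treats invariance sets. Property $\Fk$ is established for rotation groups of rank $3$ in Section~\ref{sec:three} and of higher rank in Section~\ref{sec:high}. Section~\ref{sec:actions} constructs actions with unbounded orbits. The main results are deduced in Section~\ref{sec:proof}.

\section{Preliminaries}\label{sec:prelim}

We fix $k\geq 6$ for the rest of the paper.

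\subsection{Systolicity}

For vertices $x,y$ we write $x\simeq y$ if they are equal or adjacent. A \emph{walk} is a sequence of vertices in which consecutive terms are related by $\simeq$. In a \emph{closed walk} $(x_1,\dots,x_n)$ of length $n$ we also require $x_n\simeq x_1$. For a clique $K$ put $N_K(x)=\{z\in K: z\simeq x\}$. Two sets are \emph{nested} if one contains the other.

\begin{lemma}[Short walks]\label{lem:short}
The following hold in a $k$-large complex.
\begin{enumerate}
\item A closed walk of length $3\leq n<k$ can be triangulated: the $n$-gon has a triangulation without new vertices whose diagonals join terms related by $\simeq$.
\item If $(x_1,\dots,x_5)$ is a closed walk with $x_1\nsimeq x_3$ and $x_1\nsimeq x_4$, then $x_2\simeq x_5$.
\item If $x\simeq y$ and $K$ is a clique, then $N_K(x)$ and $N_K(y)$ are nested.
\end{enumerate}
\end{lemma}
\begin{proof}
For $n\geq4$ two nonconsecutive terms are related by $\simeq$, either by $k$-largeness or because a vertex is repeated. Induction gives (1), and (2) is a special case. If (3) failed, we could pick $z\in N_K(x)\setminus N_K(y)$ and $z'\in N_K(y)\setminus N_K(x)$, and $(x,z,z',y)$ would violate (1).
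\end{proof}

We call (2) the \emph{pentagon rule}. Full subcomplexes of $k$-large complexes are $k$-large, and the universal cover of a connected $k$-large complex is $k$-systolic. Given a base vertex $o$, the \emph{level} of a vertex is its distance from $o$ in the $1$-skeleton.

\begin{lemma}[{Projection, \cite[Prop.~1.4 and Section~7]{JS}}]\label{lem:proj}
A $k$-systolic complex is $k$-large. If all vertices of a finite clique $\sigma$ in it have level $j\geq 1$, then their common neighbours of level $j-1$ form a (nonempty) clique.
\end{lemma}

No finiteness assumption is needed here. Indeed, all loops of a finite connected full subcomplex can be contracted in a larger one. The universal cover of the larger one is locally finite and $k$-systolic, and the statement can be applied there.

\subsection{Joins}

Let $X^\flat$ be the flag complex whose vertices are the cliques of $X$, with $\sigma\simeq\tau$ if and only if $\sigma\cup\tau$ is a clique. When cliques are finite this is the well-known face complex, compare \cite[Section~8]{PS}.

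\begin{lemma}[Complex of cliques]\label{lem:face}
If $X$ is $k$-systolic, then so is $X^\flat$.
\end{lemma}
\begin{proof}
If $v\in\sigma$ and $\sigma\simeq\tau$, then $\{v\}\simeq\tau$. So any closed walk can be homotoped, term by term, into the copy of $X$ spanned by the singletons. Hence $X^\flat$ is connected and simply connected.

Suppose $(\sigma_0,\dots,\sigma_{n-1})$ is a cycle without diagonals with $4\leq n<k$. Choose $n$ minimal, and then the number of nonsingleton terms minimal. We may assume that $\sigma_0$ is not a singleton. Pick $v\in\sigma_0$ with $\{v\}\nsimeq\sigma_2$, and the least $j\geq 3$ with $\{v\}\simeq\sigma_j$. The cycle $(\{v\},\sigma_1,\dots,\sigma_j)$ contradicts our choice.
\end{proof}

A clique $K$ of $X^\flat$ has a \emph{join} $[K]$, namely the vertex given by the union of its members. It satisfies $g[K]=[gK]$ for each automorphism $g$ of $X$, and
\[
y\simeq[K]\quad\Longleftrightarrow\quad y\simeq z\ \text{ for all } z\in K.
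\]
An invariant clique in $X^\flat$ yields one in $X$. To prove $\Fk$ it therefore suffices to consider actions on complexes with such equivariant joins.

\subsection{Lifting actions}

The next lemma is in the spirit of the lifting arguments used for subgroups of systolic groups in \cite{Wise,HMP,Zad}.

\begin{lemma}[Lifting]\label{lem:lift}
Let $G=\langle \mathcal G\mid \mathcal R\rangle$ have property $\Fk$ and act on a $k$-large complex $Y$. Fix a vertex $x$ and, for each $g\in\mathcal G$, a walk from $x$ to $gx$. Each relator then determines a closed walk made of translates of these walks. If all these closed walks are null-homotopic in $Y$, then $G$ stabilizes a clique of $Y$.
\end{lemma}
\begin{proof}
Let $\tilde x$ be a lift of $x$ to the universal cover $\widetilde Y$ of its component. Lift $g\in\mathcal G$ to the automorphism that takes $\tilde x$ to the end of the lifted walk. The relators act trivially, so $G$ acts on the $k$-systolic complex $\widetilde Y$. An invariant clique there projects to one in $Y$.
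\end{proof}

\begin{lemma}[Finite groups]\label{lem:finite}
Finite groups have property $\Fk$.
\end{lemma}
\begin{proof}
For locally finite complexes this is the fixed point theorem of Chepoi and Osajda \cite[Thm.~C]{CO}. In general, choose a finite presentation and walks as above. Let $Y$ be a finite invariant full subcomplex containing the walks and null-homotopies for the relators. Then $\widetilde Y$ is locally finite, and the previous proof applies.
\end{proof}

\subsection{Minimal surfaces and defect}

The \emph{area} of a closed walk in a $k$-systolic complex is the least number of triangles in a van Kampen diagram for it. Degenerate triangles can be collapsed, so they may be used when bounding the area from above. We write $\theta(v)$ for the number of corners of triangles at a vertex $v$ of a diagram. In a diagram of least area, interior vertices have $\theta\geq6$ by Lemma~\ref{lem:short}(1). If such a diagram $\Delta$ is a disc, the combinatorial Gauss--Bonnet formula bounds the sum of the \emph{defects} $3-\theta(v)$ of the boundary vertices:
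\begin{equation}\label{eq:GB}
\sum_{v\in\partial\Delta}\bigl(3-\theta(v)\bigr)\geq 6 .
\end{equation}

\section{Invariance sets: Vertices whose orbits are cliques}\label{sec:inv}

In Sections~\ref{sec:inv}--\ref{sec:high} all groups act on a $k$-systolic complex $X$ with equivariant joins. In particular, a group with property $\Fk$ fixes a vertex. In the present section $H$ is generated by finitely many elements $h_i$ of finite order.

\begin{definition}[Invariance sets]
Let $X_H$ be the set of vertices $x$ such that $Hx$ is a clique, and put $X_g=X_{\langle g\rangle}$. Let $\Fix(H)$ be the full subcomplex spanned by the vertices fixed by $H$.
\end{definition}

For an involution these are the invariance sets of \cite{KSS}, and the following lemma extends observations made in Section~3 of that paper.

\begin{lemma}[Adjacency in invariance sets]\label{lem:inv}\leavevmode
\begin{enumerate}
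\item If $x,y\in X_H$ and $x\simeq y$, then $Hx\cup Hy$ is a clique.
\item If $h\in\Fix(H)$, $w\in X_H$ and $h\nsimeq w$, then every common neighbour of $h$ and $w$ lies in $X_H$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Put $K=Hy$. As $x\simeq h_ix$, the sets $N_K(x)$ and $h_iN_K(x)$ are nested. They are equal because $h_i$ has finite order. So $N_K(x)$ is invariant and contains $y$, whence $N_K(x)=K$.

(2) For a common neighbour $u$ and $g\in H$, apply the pentagon rule to $(h,u,w,gw,gu)$.
\end{proof}

\begin{lemma}[Invariant projection]\label{lem:invproj}
Measure levels from a vertex $o\in\Fix(H)$. Every finite clique $\sigma\subseteq X_H$ of level $j\geq1$ has a common neighbour of level $j-1$ in $\Fix(H)$. Moreover, $\Fix(H)$ is $k$-systolic.
\end{lemma}
\begin{proof}
For $j=1$ take $o$. Let $j\geq2$. By Lemma~\ref{lem:inv}, $K=H\sigma$ is a clique. Choose $z$ of level $j-1$ adjacent to all vertices of $\sigma$ and of the $h_i\sigma$. Lemma~\ref{lem:proj} gives $z\simeq h_iz$. As above, $N_K(z)$ is invariant, and so equals $K$. Hence $Hz$ is a clique, again by Lemma~\ref{lem:proj}. By induction a fixed vertex of level $j-2$ is adjacent to $z$, and thus to $[Hz]$. So $[Hz]$ is the required vertex.

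It follows that $\Fix(H)$ is connected. Consider a closed walk in it with top level $j\geq1$. Between consecutive terms of level $j$ insert a fixed common neighbour of level $j-1$. Each term of level $j$ can then be deleted by Lemma~\ref{lem:proj}. Repeating this contracts the walk. Being full, $\Fix(H)$ is also $k$-large.
\end{proof}

\section{Rotation groups of rank three}\label{sec:three}

The aim of this section is to prove $\Fk$ for
\[
\Gamma=(l,m,n)^+=\langle a,b,c\mid a^l,\ b^m,\ c^n,\ abc\rangle
\]
when $(l,m,n)$ is $k$-small. In both types we have $2l<k$ and $m,n<k$. In type (I) the element $a$ is an involution. In type (II) we have $k\geq7$, and the three generators play the same role.

\subsection{Rings}

A \emph{$g$-ring of period $\ell$} is a walk $(u_i)_{i\in\mathbb Z}$ with $u_{i+\ell}=gu_i$. It has a \emph{shortcut} if $u_{i-1}\simeq u_{i+1}$ for some $i$. A \emph{hub} for it is a vertex $h$ fixed by $g$ with $h\simeq u_i$ for all $i$.

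\begin{lemma}[Shortcuts and hubs]\label{lem:ring}
Let $g$ have order $d<k$.
\begin{enumerate}
\item If $x\simeq gx$, then $x\in X_g$. So a $g$-ring of period $2$ has a shortcut exactly when $u_0$ or $u_1$ lies in $X_g$.
\item If $2d<k$, then every $g$-ring of period $2$ has a shortcut.
\item Let $\ell=2$, or let $\ell=3$ and $2d<k$. If a $g$-ring of period $\ell$ satisfies $v\simeq u_1,\dots,u_\ell$ for some $v\in X_g$, then it has a shortcut or a hub.
\item Every $g$-ring of period $2$ has a shortcut or a hub.
\end{enumerate}
\end{lemma}
\begin{proof}
For (1) and (2) apply Lemma~\ref{lem:lift} to $\langle g\mid g^d\rangle$ and the subcomplex spanned by the orbit or the ring. The relator gives a closed walk of length less than $k$.

(3) Put $K=\langle g\rangle v$ and $N_i=N_K(u_i)$. These sets are nonempty, consecutive ones are nested, and $N_{i+\ell}=gN_i$. If all have the same size, then all equal $K$, and $[K]$ is a hub. Otherwise a maximal run of sets of least size gives
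\[
N_{i-1}\supsetneq N_i=\dots=N_j\subsetneq N_{j+1},\qquad 0\leq j-i\leq \ell-2 .
\]
Pick $z\in N_{i-1}\setminus N_i$ and $z'\in N_{j+1}\setminus N_j$. The closed walk $(z,u_{i-1},\dots,u_{j+1},z')$ has length at most $\ell+3$. This is less than $k$ unless $\ell=3$ and $k=6$. In that case $|K|=2$, so $z=z'$ and we omit $z'$. Triangulate the walk. There are two nonconsecutive \emph{ears}, that is, terms whose two neighbours are joined by a diagonal. Neither $u_{i-1}$ nor $u_{j+1}$ is an ear. So one of $u_i,\dots,u_j$ is, and this is a shortcut.

(4) Measure levels from a vertex $o$ fixed by $g$, and use induction on the top level of the ring. Assume that there is no shortcut. By Lemma~\ref{lem:proj} all $u_i$ have the same level $j$. If $j\leq1$, then $o$ is a hub. Otherwise choose $w_i\simeq u_i,u_{i+1}$ of level $j-1$ with $w_{i+2}=gw_i$. By Lemma~\ref{lem:proj} the $w_i$ form a ring. If it has a shortcut, then some $w_i$ lies in $X_g$ and (3) applies. If not, it has a hub $h$. Since $w_{-1}\nsimeq w_1$, the pentagon rule for $(h,w_{-1},u_0,u_1,w_1)$ gives $h\simeq u_i$ for some $i$. Then $(h,u_i,u_{i+1},u_{i+2})$ is a closed walk, so $h\simeq u_{i+1}$. Thus $h$ is a hub for $(u_i)$.
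\end{proof}

\subsection{A common vertex}

Next we show that one common vertex of two suitable invariance sets already gives an invariant clique.

\begin{lemma}[Existence of an invariant clique]\label{lem:common}
We have $X_b\cap X_c=X_\Gamma$.
\end{lemma}
\begin{proof}
Let $K$ be a maximal clique in $X_b\cap X_c$. By Zorn's lemma it suffices to show that every such $K$ is $\Gamma$-invariant. By Lemma~\ref{lem:inv} the sets $\langle b\rangle K$ and $\langle c\rangle K$ are cliques, so $x=[K]$ lies in $X_b\cap X_c$. If $b^{\pm1}x\in X_c$ for one choice of sign, then $b^{\pm1}K\subseteq X_b\cap X_c$, and maximality gives $bK=K$. The same holds with $b$ and $c$ exchanged. In the rest of the proof we write $g$ for the vertex $gx$.

Suppose first that $K$ is invariant under neither $b$ nor $c$. Then
\begin{equation}\label{eq:bad}
b,\,b^{-1}\notin X_c\qquad\text{and}\qquad c,\,c^{-1}\notin X_b .
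\end{equation}
By Lemma~\ref{lem:ring}(1) we have $y\nsimeq c^{\pm1}y$ for $y\in\{b,b^{-1}\}$, and $y\nsimeq b^{\pm1}y$ for $y\in\{c,c^{-1}\}$. The $bc$-ring $(\dots,1,b,bc,bcb,\dots)$ has a shortcut by Lemma~\ref{lem:ring}(2), so $1\simeq bc$ or $1\simeq cb$. As $bc$ and $cb$ have the same order, we may exchange $b$ and $c$ and assume $1\simeq bc$. Equivalently, $b^{-1}\simeq c$.

\emph{Type (I).} Here $bc=c^{-1}b^{-1}$ and $cb=b^{-1}c^{-1}$. By \eqref{eq:bad} we have $bc\nsimeq b^{-1}$ and $bc\nsimeq c$. The pentagon rule for $(bc,b,b^{-1},c,c^{-1})$ gives $b\simeq c^{-1}$. Now $(b,b^{-1},c,c^{-1})$ is a closed walk, so $b\simeq c$ or $b^{-1}\simeq c^{-1}$. The situation is preserved by inverting both $b$ and $c$, so we may assume $b\simeq c$. Consider the closed walk
\[
(c,\ b,\ b^{-2},\ b^{-1}c,\ cb).
\]
We have $c\nsimeq b^{-2}$ because $bc\nsimeq b^{-1}$, and $c\nsimeq b^{-1}c$ by \eqref{eq:bad}. The pentagon rule gives $b\simeq cb$, contrary to \eqref{eq:bad}.

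\emph{Type (II).} Since $x\in X_{bc}$, we have the closed walk $(bc,b,b^{-1},c,c^{-1},c^{-1}b^{-1})$. It can be triangulated because $k\geq7$. So one of $b^{\pm1},c^{\pm1}$ is related by $\simeq$ to both $bc$ and $c^{-1}b^{-1}$. But $bc\nsimeq c$ by \eqref{eq:bad}. Also $bc\nsimeq c^{-1}$, as otherwise $(\dots,c,c^{-1},bc,\dots)$ would be a $b$-ring of period $2$, and its shortcut would violate \eqref{eq:bad}. In the same way $c^{-1}b^{-1}\nsimeq b^{\pm1}$. This is a contradiction.

So $K$ is invariant under $b$ or $c$, say under $b$. Then $b$ fixes $x$. From $b\simeq bc$ we get $x\in X_{bc}$. The vertices $c^{-1}$ and $c^{-1}b^{-1}$ coincide, so $c^{-1}\simeq bc$, and $(\dots,c,c^{-1},bc,\dots)$ is a $b$-ring of period $2$. It has a shortcut: in type (I) because the vertices $c^{-1}$ and $bc$ coincide, and in type (II) by Lemma~\ref{lem:ring}(2). Hence $c$ or $c^{-1}$ lies in $X_b$, and $cK=K$.
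\end{proof}

\subsection{A minimal triangulation of the orbifold}

\begin{lemma}[Two invariance sets meet]\label{lem:meet}
Two of the sets $X_a$, $X_b$, $X_c$ intersect.
\end{lemma}
\begin{proof}
Let $\Sigma$ be the Coxeter complex of type $(l,m,n)$. The quotient $O=\Gamma\backslash\Sigma$ is a sphere with three \emph{marked points}, the images of the centres of $a,b,c$. A \emph{pattern} is a finite connected graph in $O$, possibly with loops and multiple edges, with a $\Gamma$-equivariant labelling of the vertices of its preimage in $\Sigma$ by vertices of $X$. We require that
\begin{itemize}
\item the labels at the ends of each edge are related by $\simeq$;
\item each marked point is a vertex or lies in an open face;
\item each open face either contains no marked point and has at most three sides, or contains one marked point and has one side.
\end{itemize}
Faces of the last kind are called \emph{monogons}. Patterns exist: label the vertices of $\Sigma$ equivariantly by fixed vertices of their stabilizers, and subdivide edges and triangles along walks and null-homotopies. This is possible because $\Gamma$ acts freely on edges and on triangles. Fix a pattern with as few edges as possible.

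Every loop bounds a monogon. Indeed, one of the two open discs bounded by the loop contains at most one marked point. We could erase everything inside that disc, and also the loop itself if the disc had no marked point. An unmarked face with two sides could be removed by erasing one of them; they are distinct edges, as otherwise there would be no room for three marked points. So all faces other than the monogons are triangles.

Say that a vertex \emph{carries} a marked point if it is that point or the base of its monogon. Suppose a vertex $v$ carries two marked points. Then two marked points are joined by a simple arc that passes through $v$, runs inside their monogons where these exist, and avoids the third. Any two such arcs with the same ends are isotopic relative to the three marked points. Hence some lift of the arc joins the centres of two of $a,b,c$. By Lemma~\ref{lem:ring}(1), the label of the lift of $v$ on it lies in both invariance sets, and we are done.

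Assume now that each vertex carries at most one marked point. Let there be $V_0$ unmarked vertices, $\mu$ monogons and $f$ triangles. There are $3-\mu$ marked vertices and $(3f+\mu)/2$ edges, so Euler's formula gives $f=2V_0+2-\mu$. Since $\sum_v\theta(v)=3f$, we obtain
\begin{equation}\label{eq:orb}
\sum_{v\text{ carries nothing}}\bigl(\theta(v)-6\bigr)\ +\sum_{v\text{ marked}}\theta(v)\ +\sum_{v\text{ base of a monogon}}\bigl(\theta(v)-3\bigr)=6 .
\end{equation}
If $v$ carries nothing and $\theta(v)\leq5$, we can erase $v$ and triangulate the resulting face by Lemma~\ref{lem:short}, which saves edges. So the first sum is nonnegative. We claim that each marked point contributes at least $2$ to the other sums, and that the one belonging to $a$ contributes at least $3$. This contradicts \eqref{eq:orb}.

Let $v$ carry a marked point, and erase $v$ with its edges. The sides opposite to $v$ form a closed path through all its other neighbours, so the graph stays connected. (If $v$ is the base of a monogon, the triangle on the other side of the loop has two distinct further sides, again because there are three marked points. It is the only triangle with two corners at $v$.) We get a face with one marked point and $\ell\geq1$ sides. Its boundary lifts to a $g$-ring of period $\ell$, where $g$ is conjugate to the corresponding generator. If $\ell\geq2$, a shortcut lets us cut off a triangle by one new edge, lowering $\ell$ by one. A hub lets us cone off the face from the marked point by $\ell$ new edges.

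If $v$ was marked, then $\ell=\theta(v)$ and we have erased $\ell$ edges. For $\ell=1$ we already have a smaller pattern. For $\ell=2$ and the point of $a$ we get one from Lemma~\ref{lem:ring}(2).

If $v$ was the base of a monogon, then $\ell=\theta(v)-2$, the contribution is $\ell-1$, and we have erased $\ell+2$ edges. The label of a lift of $v$ lies in $X_g$ and is related by $\simeq$ to $\ell+1$ consecutive terms of the ring. For $\ell=1$ we have a smaller pattern. For $\ell=2$ we get one from Lemma~\ref{lem:ring}(3). For $\ell=3$ and the point of $a$ we get one from Lemma~\ref{lem:ring}(3) and (2). This proves the claim.
\end{proof}

\begin{prop}[Rank three]\label{prop:three}
The group $\Gamma$ has property $\Fk$.
\end{prop}
\begin{proof}
In type (II) this follows from Lemmas~\ref{lem:meet} and~\ref{lem:common} after a cyclic permutation of $a,b,c$. In type (I) we must show that $X_b\cap X_c\neq\emptyset$. The triple $(a^{-1},c^{-1},b^{-1})$ also has product $1$, so by Lemma~\ref{lem:meet} we may assume that there is a vertex $x\in X_a\cap X_b$.

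Consider the ring $(\dots,b^{-1}x,x,ax,abx,\dots)$ of period $2$ for $ab=c^{-1}$. If it has a shortcut, then $x$ or $b^{-1}x$ lies in $X_b\cap X_c$. Otherwise $ax\nsimeq b^{\pm1}x$, and there is a hub $h$ by Lemma~\ref{lem:ring}(4). As $bh=ah$, we have the closed walk $(ax,h,b^{-1}x,bx,bh)$. The pentagon rule gives $h\simeq bh$, so $h\in X_b\cap X_c$.
\end{proof}

\section{Rotation groups of higher rank}\label{sec:high}

This section is devoted to the following statement.

\begin{prop}[Arbitrary rank]\label{prop:high}
If all exponents of $(W,S)$ are less than $k$ and all special subgroups of rank $3$ have $k$-small type, then $W^+$ has property $\Fk$.
\end{prop}

For $|S|\leq3$ this is Lemma~\ref{lem:finite} or Proposition~\ref{prop:three}. So let $|S|\geq4$, and assume inductively that $W_J^+$ has $\Fk$ for all $J\subsetneq S$. Let $W^+$ act on $X$, and put $Z=\bigcap_{p,q\in S}X_{pq}$.

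\subsection{The setup}

\begin{lemma}[Reduction to pairs]\label{lem:Z}
We have $Z=X_{W^+}$.
\end{lemma}
\begin{proof}
Let $x\in Z$. By Lemma~\ref{lem:common}, $x\in X_{W_J^+}$ whenever $|J|\leq3$. Take $r,s\in S$ and a three-element set $J\subseteq S$ containing $s$. For $p,q\in J$ the element $rpqr$ lies in $W^+_{\{r,p,q\}}$, so $x\in X_{rpqr}$. Lemma~\ref{lem:common}, applied to the group $rW_J^+r$, gives $x\in X_{rW_J^+r}$. Since $sr$ conjugates this group to $W_J^+$, we get $srx\in X_{W_J^+}$. Every pair of generators lies in some such $J$. Hence $Z$ is $W^+$-invariant.

By Lemma~\ref{lem:inv}(1) the set $\{y\in W^+x: y\simeq x\}$ is now invariant under each $pq$. It is therefore the whole orbit.
\end{proof}

We assume from now on that $Z=\emptyset$, and look for a contradiction.

\begin{notation}
Choose distinct $r,s,t,\rho\in S$, with $m_{rs}$ the least of the exponents $m_{rs},m_{rt},m_{st}$. Thus $2m_{rs}<k$. Put $T=S\setminus\{r,s,t\}$. For distinct $p,q\in\{r,s,t\}$ let
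\[
g_p=\rho p,\qquad A_p=W^+_{T\cup\{p\}},\qquad H_{pq}=W^+_{T\cup\{p,q\}} .
\]
When a pair $p,q$ is understood we write $A=A_p$, $B=A_q$, $H=H_{pq}$, $D=W_T^+$, $\alpha=g_p^{-1}$, $\beta=g_q$ and $m=m_{pq}$.
\end{notation}

For $\rho\in J$ the group $W_J^+$ has the presentation with generators $g_p=\rho p$, where $p\in J\setminus\{\rho\}$, and relators $g_p^{m_{\rho p}}$ and $(g_p^{-1}g_q)^{m_{pq}}$; see \cite[Ch.~IV, \S1, Ex.~9]{Bou}. Hence
\[
A=\langle D,\alpha\rangle,\qquad B=\langle D,\beta\rangle,\qquad H=(A*_DB)/\langle\!\langle(\beta\alpha)^m\rangle\!\rangle .
\]
The next three lemmas use only this description, property $\Fk$ for $H$, and Section~\ref{sec:inv}. So they remain true if $(A,\alpha)$ is exchanged with $(B,\beta)$, or if $\alpha$ and $\beta$ are both inverted.

\subsection{The bicycle property}

\begin{lemma}[Criteria for lying in $X_H$]\label{lem:crit}\leavevmode
\begin{enumerate}
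\item If $u\in X_A\cap X_B$ and $\alpha^{-1}u\simeq\beta u$, then $u\in X_H$. In particular this holds if $u\in X_A\cap X_B$ is fixed by $A$ or by $B$.
\item If $2m<k$, then $X_A\cap X_B=X_H$.
\item Let $2m<k$, $u\in\Fix(A)$, $w\in X_B$ and $u\simeq w$. If $u\simeq\beta w$ or $w\simeq\beta u$, then $u$ or $w$ lies in $X_H$. In particular this holds if $w\in\Fix(B)$.
\end{enumerate}
\end{lemma}
\begin{proof}
In (1) and (2) put $w=u$. We apply Lemma~\ref{lem:lift} to the subcomplex spanned by $Hu\cup Hw$, with generating set $A\sqcup B$. To $g\in A$ assign the walk $(u,gu)$, and to $g\in B$ the walk $(u,w,gw,gu)$. Up to backtracking and a change of base vertex, relations of $A$ and of $B$ give closed walks in the cliques $Au$ and $Bw$. Identifying the two copies of $d\in D$ gives $(u,w,dw,du)$. All these are null-homotopic.

The remaining relator gives $m$ periods of the $\beta\alpha$-ring $(\dots,u,w,\beta w,\beta u,\beta\alpha u,\dots)$. We delete repeated terms and use the shortcut provided by the hypothesis; in (1) this is $\beta u\simeq\beta\alpha\beta u$. The length becomes $m$ in (1) and $2m$ in (2) and (3). It is less than $k$, so this walk is null-homotopic as well. An invariant clique contains $Hu$ or $Hw$, which proves the lemma.
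\end{proof}

From now on a \emph{hub} of a vertex $v$ is a vertex $h\in\Fix(H)$ with $h\simeq v$.

\begin{lemma}[Corners with one triangle]\label{lem:corner}
Let $u\in X_A\setminus X_B$, $w\in X_B\setminus X_A$ and $v\in X_A\cap X_B$ be pairwise adjacent, and suppose that $v$ has a hub. Up to exchanging $(A,u)$ with $(B,w)$, one of the following holds.
\begin{enumerate}
\item[(a)] The vertices $u$ and $w$ have a common hub. If $2m<k$, then $u\notin\Fix(A)$ or $w\notin\Fix(B)$.
\item[(b)] We have $v\in X_H$, $[Bv]\simeq u,w$ and $w\notin\Fix(B)$. If $2m<k$, then also $u\notin\Fix(A)$.
\end{enumerate}
\end{lemma}
\begin{proof}
The second sentence of (a) follows from Lemma~\ref{lem:crit}(3). So assume that $u$ and $w$ have no common hub, and let $h$ be a hub of $v$. If $h\simeq u$, then $h\nsimeq w$, and Lemma~\ref{lem:inv}(2) puts $u$ in $X_B$. Thus $h\nsimeq u$, and likewise $h\nsimeq w$. By Lemma~\ref{lem:inv}(1) we have the closed walk $(h,\alpha^{-1}v,u,w,\beta v)$. The pentagon rule and Lemma~\ref{lem:crit}(1) give $v\in X_H$.

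Put $K=Hv$, $N_u=N_K(u)$ and $N_w=N_K(w)$. These two sets contain $v$ and are nested. By Lemma~\ref{lem:inv}(1) the first is $A$-invariant and the second is $B$-invariant. If they were equal, then $[K]$ would be a common hub. So we may assume $N_w\subsetneq N_u$, and then $[Bv]\simeq u,w$. Take $z\in N_u\setminus N_w$. Since $u\notin X_B$ is a common neighbour of $w$ and $z$, Lemma~\ref{lem:inv}(2) shows that $w\notin\Fix(B)$.

Finally suppose that $2m<k$ and $u\in\Fix(A)$. We show that $u\simeq\beta w$ or $w\simeq\beta u$, which contradicts Lemma~\ref{lem:crit}(3). Note that $N_K(\beta w)=\beta N_w=N_w$.

If $k\geq7$, triangulate $(z,u,w,\beta w,\beta u,\beta z)$. As $z,\beta z\notin N_w$, the triangle on the side $(w,\beta w)$ has third vertex $u$ or $\beta u$, as required.

If $k=6$, then $m=2$ and $\beta\alpha=\alpha^{-1}\beta^{-1}$. Hence
\[
\alpha^{-1}N_w=\beta\alpha N_w\subseteq N_u\cap\beta N_u .
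\]
The set $N_w\neq K$ is not $\alpha$-invariant, and $\alpha$ has finite order. So we can choose $z\in\alpha^{-1}N_w\setminus N_w$. The pentagon rule for $(z,u,w,\beta w,\beta u)$ gives $u\simeq\beta u$. A diagonal of $(u,w,\beta w,\beta u)$ finishes the proof.
\end{proof}

The next lemma is a version, for possibly infinite groups $H$, of the bicycle property of dihedral groups of order at most $10$ in \cite[Section~3]{KSS}. Compare also \cite[Section~4]{Wilks}.

\begin{lemma}[Bicycle property]\label{lem:bicycle}
Every $x\in X_A\cap X_B$ has a hub.
\end{lemma}
\begin{proof}
Measure levels from some $o\in\Fix(H)$, and use induction on the level $j$ of $x$. For $j\leq1$ take $o$. Otherwise Lemma~\ref{lem:invproj} gives neighbours $u\in\Fix(A)$ and $w\in\Fix(B)$ of $x$ of level $j-1$. By Lemma~\ref{lem:proj} we have $u\simeq w$, and they have a common neighbour $v$ of level $j-2$. The same lemma shows that $Av$ and $Bv$ are cliques. So $v$ has a hub by induction.

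If $u\in X_B$, then $u\in X_H$ by Lemma~\ref{lem:crit}(1). The set $N_{Hu}(x)$ is then invariant under $A$ and $B$, so $[Hu]$ is a hub of $x$. The case $w\in X_A$ is symmetric. Otherwise Lemma~\ref{lem:corner} applies, and (b) is impossible. So $u$ has a hub $h$. As $u\notin X_B$, Lemma~\ref{lem:inv}(2) forces $h\simeq x$.
\end{proof}

\subsection{Defects along the sides and at the corners}

\begin{lemma}[Three invariance sets meet]\label{lem:triple}
We have $X_{A_r}\cap X_{A_s}\cap X_{A_t}\neq\emptyset$.
\end{lemma}
\begin{proof}
Consider closed walks that are concatenations of three walks $\gamma_p\subseteq X_{A_p}$, $p\in\{r,s,t\}$. We call these the \emph{sides} and their ends the \emph{corners}. Such closed walks exist, because each $H_{pq}$ fixes a vertex and each $\Fix(A_p)$ is connected. Give a term of $\gamma_p$ the \emph{weight} $\eps=0$ if it is fixed by $A_p$, and $\eps=1$ otherwise. A corner has one weight for each of its two sides. Choose the closed walk with least area, then with least length, and then with least total weight. Let $\Delta$ be a diagram of least area for it. We use the same names for vertices of $\Delta$ and their images.

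Suppose that the lemma fails. Then every side has positive length. If the boundary of $\Delta$ passed twice through a vertex, it would split into two closed walks bounding subdiagrams. One of them has at most one corner in its interior. We could delete it, using the repeated vertex as a new corner if necessary. So $\Delta$ is a disc. We record two more facts.
\begin{itemize}
\item[(M1)] If a triangle of $\Delta$ has an edge on $\gamma_p$, then its third vertex is not in $X_{A_p}$. Otherwise we could reroute $\gamma_p$ and lower the area.
\item[(M2)] Let $v$ have neighbours $u,w$ on the boundary, and let $\theta(v)\leq3$. Then replacing $v$ by any $v'\simeq u,w$ does not increase the area. Indeed, $v'$ and the link of $v$ form a closed walk of length $\theta(v)+2\leq5$, which can be filled with $\theta(v)$ triangles.
\end{itemize}

\emph{Claim 1: An inner vertex $v$ of a side, with neighbours $u,w$ on it, satisfies}
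\begin{equation}\label{eq:side}
3-\theta(v)\leq\tfrac12(\eps_u+\eps_w)-\eps_v .
\end{equation}
Let $A$ be the group of the side. The claim is clear for $\theta(v)\geq4$, and $\theta(v)=1$ is excluded by (M1). By Lemma~\ref{lem:inv}(1) we have $[Av]\simeq u,w$. So $\theta(v)\leq3$ implies $\eps_v=0$ by (M2), which settles $\theta(v)=3$. Let $\theta(v)=2$, with link $(u,y,w)$. Then $u\nsimeq w$, as otherwise we could omit $v$. Also $y\notin X_A$ by (M1). Lemma~\ref{lem:inv}(2) gives $\eps_u=\eps_w=1$, and Claim 1 follows.

Let now $v$ be a corner between sides with groups $A$ and $B$, and let $u$ and $w$ be its neighbours on these sides. Let $\delta$ be the sum of the two weights of $v$, and put
\[
\varphi(v)=\theta(v)+\tfrac12(\eps_u+\eps_w-\delta).
\]
Along a side with weights $\eps_0,\dots,\eps_n$, the right-hand sides of \eqref{eq:side} add up to $\frac12(\eps_0-\eps_1)+\frac12(\eps_n-\eps_{n-1})$. So \eqref{eq:GB} yields
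\begin{equation}\label{eq:corners}
\sum_{v\text{ a corner}}\varphi(v)\leq 3 .
\end{equation}
As $2m_{rs}<k$, this contradicts the following claim.

\emph{Claim 2: We have $\varphi(v)\geq1$, and $\varphi(v)>1$ if $2m<k$.}

Suppose $\theta(v)=1$. By (M1) and Lemma~\ref{lem:bicycle} we may apply Lemma~\ref{lem:corner}. In case (a) the common hub can replace $v$, so $\delta=0$. In case (b) the vertex $[Bv]\in X_H$ can replace $v$, so $\delta\leq1$. In both cases the information on $u$ and $w$ in Lemma~\ref{lem:corner} gives the claim.

If $\theta(v)\geq2$, then $\varphi(v)\geq1$. Equality means that $\theta(v)=\delta=2$, $u\in\Fix(A)$ and $w\in\Fix(B)$. Suppose that this happens and $2m<k$. Then $K=Hv$ is a clique by Lemma~\ref{lem:crit}(2). Let $(u,y,w)$ be the link of $v$. By (M1), $y\notin X_A\cup X_B$. So Lemma~\ref{lem:inv}(2) gives $N_K(y)\subseteq N_K(u)\cap N_K(w)$.

It follows that $N_K(u)$ and $N_K(w)$ are nested. Otherwise pick $z\in N_K(u)\setminus N_K(w)$ and $z'\in N_K(w)\setminus N_K(u)$; the pentagon rule for $(y,u,z,z',w)$ gives $u\simeq w$, contrary to Lemma~\ref{lem:short}(3). Since $Av\subseteq N_K(u)$ and $Bv\subseteq N_K(w)$, one of $[Av]$ and $[Bv]$ can replace $v$ by (M2). This lowers $\delta$, a contradiction.
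\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:high}]
The assumption $Z=\emptyset$ has two consequences.
\begin{itemize}
\item[(i)] $X_{H_{rs}}\cap X_{H_{rt}}\cap X_{H_{st}}=\emptyset$, since every product of two generators lies in one of the three groups.
\item[(ii)] If $h\in\Fix(H_{rt})$, then $h\nsimeq g_sh$. Otherwise, applying $p\rho\in H_{rt}$ would give $h\simeq psh$ for all $p\in S\setminus\{s\}$, so $h\in Z$ by Lemma~\ref{lem:ring}(1). The same holds with $r$ and $s$ exchanged.
\end{itemize}
Take $x\in X_{A_r}\cap X_{A_s}\cap X_{A_t}$. Lemma~\ref{lem:crit}(2) gives $x\in X_{H_{rs}}$. Together with (i) it also shows that $\{r,s,t\}$ is not of type (II). So $m_{rs}=2$.

\emph{Case 1: $x$ lies in neither $X_{H_{rt}}$ nor $X_{H_{st}}$.} By Lemma~\ref{lem:crit}(1) we have $g_tx\nsimeq g_rx$ and $g_tx\nsimeq g_sx$. Let $h\in\Fix(H_{rt})$ and $h'\in\Fix(H_{st})$ be hubs of $x$. The pentagon rule for $(g_tx,h,g_rx,g_sx,h')$ gives $h\simeq h'$. By Lemma~\ref{lem:crit}(3), $h$ or $h'$ lies in $X_{H_{rs}}$. This contradicts (ii).

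\emph{Case 2: $x$ lies in one of them, say in $X_{H_{st}}$.} Replacing $x$ by $[A_sx]$, we may assume that $x\in X_{H_{rs}}\cap X_{H_{st}}$ is fixed by $g_s$. By (i), $x\notin X_{H_{rt}}$. So Lemma~\ref{lem:crit}(1) gives $g_rx\nsimeq g_tx$ and $g_r^{-1}x\nsimeq g_t^{-1}x$. As $r$ and $s$ commute, $g_rx=g_rg_s^{-1}x=g_sg_r^{-1}x$. Let $h\in\Fix(H_{rt})$ be a hub of $x$. The pentagon rule for
\[
(g_rx,\ h,\ g_tx,\ g_sg_t^{-1}x,\ g_sh)
\]
gives $h\simeq g_sh$, which again contradicts (ii).

Hence $Z\neq\emptyset$, and Lemma~\ref{lem:Z} provides an invariant clique.
\end{proof}

\section{Construction of actions with unbounded orbits}\label{sec:actions}

In this section we show that the bounds on the exponents cannot be relaxed. Our complexes are nerves of coverings, an idea due to Wise \cite{Wise} and developed by Osajda and Prytu{\l}a \cite{OP}.

\subsection{Nerves}

\begin{lemma}[Systolicity of nerves]\label{lem:nerve}
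Let a connected and simply connected simplicial complex be covered by contractible subcomplexes, called tiles. Suppose that each tile $P$ contains a metric graph $\partial P$ with no embedded circle of length less than $k$. Suppose also that every nonempty intersection of $P$ with one or more other tiles is a subtree of $\partial P$ of diameter at most $1$. Then the nerve of the covering is $k$-systolic.
\end{lemma}
\begin{proof}
The nerve is connected and simply connected by the nerve theorem \cite[Thm.~10.6]{Bj}. The link of $P$ is the nerve of a family of subtrees of $\partial P$. A cyclic chain of fewer than $k$ of them carries a loop of length less than $k$, which is null-homotopic. So the chain lifts to a cyclic chain in the tree covering $\partial P$. Intersection graphs of subtrees of a tree are chordal, which gives the required diagonals.

Given finitely many pairwise intersecting subtrees, lift one of them, and lift the others so as to meet it. By the case of chains of length $3$ the lifts meet pairwise. So they have a common point, and the link is flag.
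\end{proof}

\begin{cor}[Tilings]\label{cor:tiling}
Let a discrete cocompact group of isometries of the Euclidean or hyperbolic plane preserve a locally finite tiling by compact convex polygons with at least $k$ sides. Then it acts geometrically on a $k$-systolic complex.
\end{cor}
\begin{proof}
By convexity, an intersection of a tile with other tiles is a connected subset of one of its sides. Give each side length $1$ and take the nerve. The tiling need not be side-to-side.
\end{proof}

\subsection{Two constructions}

\begin{prop}[A large exponent]\label{prop:large}
Let all exponents of $(W,S)$ be finite. Suppose that $r,s,t\in S$ are distinct, that $n=m_{st}\geq k$, and that $r$ does not commute with both $s$ and $t$. Then an infinite quotient of $W$ acts geometrically on a $k$-systolic complex.
\end{prop}
\begin{proof}
Let $R$ be the ring generated by the algebraic integers $2\cos(\pi/m_{pq})$. On the free module $M$ with basis $(e_p)_{p\in S}$ put $\langle e_p,e_q\rangle=-2\cos(\pi/m_{pq})$. Extend this to a unimodular symmetric form on $M\oplus M^*$, using the evaluation pairing and the zero form on $M^*$. The reflections $x\mapsto x-\langle x,e_p\rangle e_p$ define a representation of $W$.

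Reduce it modulo a maximal ideal that contains no nonzero $\langle e_p,e_q\rangle$, and modulo which $W_{\{s,t\}}$ still acts faithfully. All but finitely many maximal ideals will do. We obtain a finite group $Q$ of isometries of a nondegenerate space $V$ in odd characteristic. Let $Q_J$ be the image of $W_J$ and $V_J$ the span of the $e_p$ with $p\in J$. Then $(g-1)V\subseteq V_J$ for $g\in Q_J$. Recall also that an isometry $g$ fixes the orthogonal complement of $(g-1)V$.

Put $U=S\setminus\{s,t\}$. It follows that $Q_{\{s,t\}}$ meets $Q_{U\cup\{s\}}$, $Q_{U\cup\{t\}}$ and $Q_U$ in $\langle s\rangle$, $\langle t\rangle$ and $1$ respectively. Consider the connected bipartite graph whose vertices are the cosets of $Q_{U\cup\{s\}}$ and $Q_{U\cup\{t\}}$ and whose edges are the cosets of $Q_U$. The $Q_{\{s,t\}}$-orbit of the edge $e=Q_U$ is an embedded cycle $C$ of length $2n$.

Suppose that $g\in Q_U$ also fixes the edges $se$ and $te$. Then
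\[
(g-1)V\subseteq V_U\cap sV_U\subseteq e_s^\perp ,
\]
so $g$ fixes $e_s$, and similarly $e_t$. Hence $g$ commutes with $s$ and $t$, and $gC=C$. Since $Q_{\{s,t\}}$ is transitive on the edges of $C$, distinct translates of $C$ share no path of three edges. Moreover $rC\neq C$, because $r\in Q_U$ does not fix both $e_s$ and $e_t$.

Attach one $2$-cell along each translate of $C$, and let $L$ be the universal cover of the resulting finite complex. Pieces have length at most $2$, so $L$ is a simply connected $C(n)$ small cancellation complex. For such complexes, the nerve of the covering by closed $2$-cells is $n$-systolic \cite[Thm.~7.12]{OP}, and a nonempty intersection of two $2$-cells is connected \cite[Lemma~3.1]{AD}.

Choose a lift $\tilde e$ of $e$. Lift the actions of $W_{U\cup\{s\}}$ and $W_{U\cup\{t\}}$ so that they fix the respective ends of $\tilde e$. The lifts agree on $W_U$. The lifts of $s$ and $t$ preserve the lift of $C$ through $\tilde e$, so $(st)^n$ acts trivially. Thus $W$ acts on $L$. It is transitive on edges and on $2$-cells, and its image acts geometrically on $L$ and on the nerve.

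If the image were finite, it would stabilize a simplex of the nerve. By transitivity all $2$-cells would then share a vertex, and hence the whole orbit of that vertex. But each $2$-cell contains $n$ vertices of this orbit, distinct cells share at most two of them, and there is more than one cell.
\end{proof}

The complex $Y$ in the next proof, and the estimate for its links, are due to Barnhill \cite{Bar}. We recall the short argument.

\begin{prop}[A triangle in the diagram]\label{prop:tri}
Suppose that $r,s,t\in S$ are distinct, that their three exponents are finite and at least $3$, and that $2m_{st}\geq k$. Then $W$ acts with unbounded orbits on a $k$-systolic complex, and also on a $2$-dimensional systolic complex.
\end{prop}
\begin{proof}
Let $Y$ be the subcomplex of the Coxeter complex spanned by the cosets of $W_{S\setminus\{r\}}$, $W_{S\setminus\{s\}}$ and $W_{S\setminus\{t\}}$. It is the development of a triangle of groups with colimit $W$, so it is connected and simply connected \cite[Ch.~II.12]{BH}. Put $T=S\setminus\{r,s,t\}$. The link of the vertex $W_{S\setminus\{r\}}$ is the coset graph of that group with respect to $W_{T\cup\{s\}}$ and $W_{T\cup\{t\}}$.

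A cycle of length $2j<2m_{st}$ in this link would give two distinct elements of the amalgam $W_{T\cup\{s\}}*_{W_T}W_{T\cup\{t\}}$, each with $j$ syllables, that agree in $W$. In words representing them, the occurrences of $s$ and $t$ form at most $j$ alternating blocks. Deleting a square, or a braid move for a pair other than $\{s,t\}$, does not increase this number. So the braid move for $\{s,t\}$ never applies. By Tits' solution of the word problem the two elements agree in the amalgam, a contradiction.

The links of $Y$ therefore have girth at least $2m_{st}$, $2m_{rt}$ and $2m_{rs}$. So $Y$ is systolic, and it is a complete CAT(0) space when its triangles are made equilateral. Point stabilizers are proper subgroups, so the orbits are unbounded \cite[Cor.~II.2.8]{BH}.

Take as tiles the closed stars of the cosets of $W_{S\setminus\{r\}}$, with $\partial P$ the link. Two such cosets are never adjacent, so their common neighbours are pairwise adjacent. Hence distinct tiles meet in at most a vertex or an edge. By Lemma~\ref{lem:nerve} the nerve is $k$-systolic. Its orbits are unbounded because the tiles have bounded diameter.
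\end{proof}

\section{Proofs of the main theorems}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:fix}]
(1)$\Rightarrow$(2). If $m_{st}\geq k$, then every other generator commutes with $s$ and $t$. So $W=W_1\times W_2$, where $W_2$ is a product of finite dihedral groups and $W_1$ satisfies the hypothesis of Proposition~\ref{prop:high}. If $W_2=1$ we are done. Otherwise
\[
W^+/W_2^+\cong W_1\cong(W_1\times\mathbb Z/2)^+,
\]
and this group has $\Fk$ by Proposition~\ref{prop:high}. Let $W^+$ act on a $k$-systolic complex with joins. Then $\Fix(W_2^+)$ is nonempty and $k$-systolic by Lemmas~\ref{lem:finite} and~\ref{lem:invproj}. The quotient acts on it and stabilizes a clique.

(1)$\Rightarrow$(3). The Coxeter group $W\times\mathbb Z/2$ also satisfies (1), and its rotation subgroup is isomorphic to $W$.

Each of (2) and (3) implies (4), and for $k=6$ statement (3) implies (5).

Suppose that (1) fails. If some $m_{st}$ is infinite, then $W$ is the amalgam of $W_{S\setminus\{s\}}$ and $W_{S\setminus\{t\}}$ and acts on a tree with unbounded orbits. Otherwise some rank $3$ type $l\leq m\leq n$ has $m\geq3$ and is not $k$-small. If $n\geq k$, then Proposition~\ref{prop:large} applies. If $n<k$, then $l\geq3$ and $2n\geq k$, so Proposition~\ref{prop:tri} applies. Thus (4) fails. For $k=6$ each case provides a finite-dimensional complex, so (5) fails too.
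\end{proof}

A geometric action takes place on a locally finite complex, where cliques are finite. So a group acting geometrically on a $k$-systolic complex has no infinite subgroup with property $\Fk$.

\begin{proof}[Proof of Corollary~\ref{cor:triangle}]
If $k$ exceeds the stated bound, the type is $k$-small, and the infinite group $W^+$ has $\Fk$. Otherwise consider the stars of one $W$-orbit of vertices of degree $2n$ in the Coxeter complex. They tile the plane by convex $n$-gons if $l=2$, and by convex $2n$-gons if $l\geq3$. Now apply Corollary~\ref{cor:tiling}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:plane}]
Bisecting the right angle of a $(2,5,5)$ triangle shows that $N=(2,5,5)^+$ has index $4$ in $(2,4,5)$. A subgroup of index at most $4$ contains all elements of order $5$. Since $N$ is generated by two such elements, it is normal and lies in every subgroup of index at most $4$. By Theorem~\ref{thm:fix} none of these subgroups is systolic.

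The quotient by $N$ is a Klein four-group, so there are five of them. They are pairwise nonisomorphic. The Euler characteristic detects the index. Among the three of index $2$, only $(2,4,5)^+$ has an element of order $4$, and only $(2,5,5)$ has a dihedral subgroup of order $10$.

Conversely, let $G$ be a finitely generated discrete group of isometries of $\mathbb H^2$ that is not systolic. Then $G$ is cocompact, since otherwise it would be virtually free and act geometrically on a tree. Suppose that $G$ contains no nontrivial rotation. Then $G\backslash\mathbb H^2$ is a compact hyperbolic surface, possibly nonorientable and possibly with geodesic boundary. Cut it into pairs of pants, and cut these into right-angled hexagons. The lifted tiling contradicts Corollary~\ref{cor:tiling}.

So $G$ contains a rotation of order $d\geq2$ about a point $o$. The Voronoi cells of the orbit $Go$ form a side-to-side tiling by compact convex polygons, on which $G$ is transitive. Their number of sides is a multiple of $d$, and it is at most $5$ by Corollary~\ref{cor:tiling}. If $d\geq3$, the cells are regular $d$-gons whose vertices form one orbit, and we subdivide them barycentrically. If $d=2$, they are quadrilaterals whose opposite vertices lie in the same orbit, and we cone them off from their centres. In both cases we get a $G$-invariant triangulation of the plane with at most two orbits of triangles. The vertices of each triangle have degrees $4$, $2i$ and $2j$, for fixed $3\leq i\leq j$.

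Give all triangles the shape of one triangle of constant curvature with angles $\pi/2$, $\pi/i$ and $\pi/j$. The plane becomes a complete simply connected surface of constant curvature on which $G$ acts faithfully and geometrically. It is therefore $\mathbb H^2$ with the tessellation of type $(2,i,j)$. If $i<j$, then $G$ preserves the types of the vertices and has index at most $2$ in $(2,i,j)$. If $i=j$, then $j\geq5$, and bisecting the right angles shows that $G$ has index at most $4$ in $(2,4,j)$.

Thus $G$ has index at most $4$ in a hyperbolic triangle group with three distinct exponents, of which the least is $2$ and the largest is $j$. If $j\geq6$, that group is systolic by \cite{PS} or Corollary~\ref{cor:triangle}, and then so is $G$. The only remaining type is $(2,4,5)$.
\end{proof}

\renewcommand{\refname}{Bibliography}
\begin{thebibliography}{HMP14}

\bibitem[AD23]{AD} M.~Arenas and K.~Duda, \emph{The Cohen--Lyndon property in non-metric small-cancellation}, arXiv:2310.20288.

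\bibitem[Bar06]{Bar} A.~Kubena Barnhill, \emph{The $\mathrm{FA}_n$ Conjecture for Coxeter groups}, Algebr. Geom. Topol. \textbf{6} (2006), 2117--2150.

\bibitem[Bj\"o95]{Bj} A.~Bj\"orner, \emph{Topological methods}, in: Handbook of Combinatorics, Elsevier, 1995, 1819--1872.

\bibitem[Bou68]{Bou} N.~Bourbaki, \emph{Groupes et alg\`ebres de Lie, Chapitres IV--VI}, Hermann, 1968.

\bibitem[BH99]{BH} M.~R. Bridson and A.~Haefliger, \emph{Metric spaces of non-positive curvature}, Springer, 1999.

\bibitem[Che00]{Che} V.~Chepoi, \emph{Graphs of some CAT(0) complexes}, Adv. in Appl. Math. \textbf{24} (2000), 125--179.

\bibitem[CO15]{CO} V.~Chepoi and D.~Osajda, \emph{Dismantlability of weakly systolic complexes and applications}, Trans. Amer. Math. Soc. \textbf{367} (2015), 1247--1272.

\bibitem[Hag03]{Hag} F.~Haglund, \emph{Complexes simpliciaux hyperboliques de grande dimension}, preprint, Orsay, 2003.

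\bibitem[HMP14]{HMP} R.~G. Hanlon and E.~Mart\'inez-Pedroza, \emph{Lifting group actions, equivariant towers and subgroups of non-positively curved groups}, Algebr. Geom. Topol. \textbf{14} (2014), 2783--2808.

\bibitem[J\'S06]{JS} T.~Januszkiewicz and J.~\'Swi\k{a}tkowski, \emph{Simplicial nonpositive curvature}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{104} (2006), 1--85.

\bibitem[J\'S07]{JSfill} T.~Januszkiewicz and J.~\'Swi\k{a}tkowski, \emph{Filling invariants of systolic complexes and groups}, Geom. Topol. \textbf{11} (2007), 727--758.

\bibitem[KSS20]{KSS} A.~Karrer, P.~Schwer and K.~Struyve, \emph{The triangle groups $(2,4,5)$ and $(2,5,5)$ are not systolic}, Graphs Combin. \textbf{36} (2020); arXiv:1812.08567.

\bibitem[OP18]{OP} D.~Osajda and T.~Prytu{\l}a, \emph{Classifying spaces for families of subgroups for systolic groups}, Groups Geom. Dyn. \textbf{12} (2018); arXiv:1604.08478.

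\bibitem[PS16]{PS} P.~Przytycki and P.~Schwer, \emph{Systolizing buildings}, Groups Geom. Dyn. \textbf{10} (2016), 241--277.

\bibitem[Wil17]{Wilks} A.~Wilks, \emph{The $(2,4,5)$ triangle Coxeter group is not systolic}, arXiv:1706.08019.

\bibitem[Wis03]{Wise} D.~T. Wise, \emph{Sixtolic complexes and their fundamental groups}, unpublished manuscript, 2003.

\bibitem[Zad14]{Zad} G.~Zadnik, \emph{Finitely presented subgroups of systolic groups are systolic}, Fund. Math. \textbf{227} (2014), 187--196.

\end{thebibliography}

\end{document}
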